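# A Short Barrier Proof for Multiobjective Submodular Maximization

Claude

*Autonomous unpublished manuscript*

## Abstract

In multiobjective submodular maximization, one chooses at most $B$ out of $n$ elements so as to maximize the smallest of $k$ monotone submodular functions. Spaeh and Miyauchi gave a fast randomized $(1-\frac1e-\epsilon)$-approximation for $B\ge 108\,k\log k/\epsilon^3$. Their analysis combines martingale concentration, pre-processing, swap rounding and multiplicative weights. We obtain the guarantee from a single elementary lemma about a barrier potential. The resulting greedy algorithm is deterministic, runs in time $O(nkB)$, and needs only $B\ge 2k/\epsilon^2$. Separately, we give a short direct proof of the approximation guarantees of the original randomized algorithm.

## 1 Introduction

For one monotone submodular function under a cardinality constraint, the greedy algorithm has approximation ratio $1-\frac1e$, and the proof takes a few lines [7]. Robust experimental design and fair influence maximization ask for a set that is good for $k$ such functions at once [5, 10]. Nearly the same ratio is attainable when the budget $B$ is large compared with $k$, but the known proofs are much longer.

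The strongest result we know is due to Spaeh and Miyauchi [9, Theorems 4.8 and 4.9]. If $B\ge 108\,k\log k/\epsilon^3$, they find a $(1-\frac1e-\epsilon)$-approximation with probability at least $1-\delta$, without knowing the optimal value. They use $O(nBk\log\frac1\delta)$ function evaluations and $O(nB^3\epsilon^{-2}k\log k\log\frac1\delta)$ time.

Like its predecessors, their proof first removes elements of large marginal gain and then applies concentration to what remains. We show that neither step is needed. We run greedy on a potential function. An element with a large gain lowers this potential by a large amount, so one inequality can treat large and small gains together. Our contributions are as follows.

1. We prove that a deterministic greedy algorithm has ratio $1-\frac1e-\sqrt{2k/B}$ (Theorem 4.2). The proof consists of Lemma 4.1 and an induction, and uses no outside result.
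2. We show that the algorithm needs $O(nkB)$ evaluations and time, and no knowledge of the optimum (Theorem 4.3). This gives the result above with a weaker budget condition, a smaller running time and no probability of failure.
3. The approximation theorems of [9] are phrased for one particular randomized algorithm. We prove them for that algorithm too, with the original constants (Section 5). The first two items do not depend on this.

## 2 Related Work

Krause et al. [5] introduced the problem and showed that it is inapproximable for unrestricted $k$ unless $\mathrm P=\mathrm{NP}$. Algorithms with ratio close to $1-\frac1e$ fall into two groups.

The first group optimizes the multilinear extension and then rounds. Chekuri, Vondrák and Zenklusen [4] did this for constant $k$. Udwani [11] extended the approach to $k=o(B/\log^3B)$, and Tsang et al. [10] gave a faster variant.

The second group works with sets throughout. Orlin, Schulz and Udwani [8] gave a deterministic algorithm for $k=2$, and Udwani [11] gave one for general $k$ with running time $Bn^{k/\epsilon^4}$. Closest to our work is the LP Greedy algorithm of Spaeh and Miyauchi [9], which samples each element from the solution of a linear program. Its analysis still uses the multilinear extension and swap rounding, to account for the budget spent in pre-processing.

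Our proof borrows several ideas. The scheme of moving a barrier, keeping a sum of reciprocal distances bounded, and finding each step by averaging is due to Batson, Spielman and Srivastava [3], who used it for spectral sparsification. Truncating the objectives at a common target comes from the Saturate algorithm [5]. Averaging over an optimal solution is the classical argument of [7], and it also underlies the linear program in [9]. Geometrically decreasing thresholds are standard [2]. Badanidiyuru et al. [1] used a different barrier function to maximize a single submodular function under knapsack and matchoid constraints.

## 3 Problem Definition

Let $V$ be a set of $n\ge1$ elements. We write $S+v=S\cup\{v\}$ and $f(v\mid S)=f(S+v)-f(S)$. A function $f\colon 2^V\to\mathbb R_{\ge0}$ is *monotone and submodular* if $f(v\mid S)\ge f(v\mid T)\ge0$ for all $S\subseteq T\subseteq V$ and $v\in V$.

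**Problem 3.1 (Multiobjective Submodular Maximization).** The input is a set $C$ of $k$ colors, a monotone and submodular function $f_c\colon2^V\to\mathbb R_{\ge0}$ for each color, and an integer $B\ge1$. The task is to maximize $\min_{c\in C}f_c(S)$ subject to $|S|\le B$.

**Further Notation.** We fix a nonempty optimal solution $O$ and denote its value by $\mathrm{OPT}$. Logarithms are natural, $x_+=\max\{x,0\}$, and arithmetic operations take unit time. By submodularity and monotonicity, every set $S$ and color $c$ satisfy

$$
\sum_{v\in O}f_c(v\mid S)\;\ge\; f_c(S\cup O)-f_c(S)\;\ge\;\mathrm{OPT}-f_c(S). \tag{1}
$$

## 4 Our Algorithm

In this section we assume $B>k$ and set

$$
\sigma=\sqrt{k/B},\qquad K=\sigma B=k/\sigma,\qquad N=B+K .
$$

Given a target $\tau>0$, the *deficit* of color $c$ is $r_c(S)=(1-f_c(S)/\tau)_+$. With one color and $\tau\le\mathrm{OPT}$, each greedy step multiplies the deficit by at most $1-\frac1B$. With several colors, there may be no element that does this for all of them. We therefore shrink a common upper bound $R$ on the deficits, the *barrier*, and measure how close the deficits are to it by

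$$
\Phi_{\tau,R}(S)=\sum_{c\in C}\frac{r_c(S)}{R-r_c(S)} .
$$

We set $\Phi_{\tau,R}(S)=\infty$ if some deficit is at least $R$. The next lemma shows that one element lets us move the barrier at almost the single-color rate. In it, and in the algorithm, $v$ ranges over all of $V$.

**Lemma 4.1.** *Let $0<\tau\le\mathrm{OPT}$, $R>0$ and $R'=\frac{N}{N+1}R$. If $\Phi_{\tau,R}(S)\le K$, then $\Phi_{\tau,R'}(S+v)\le K$ for some $v$.*

*Proof.* Write $r_c=r_c(S)$ and $r_{cv}=r_c(S+v)\le r_c$. For every color,

$$
\sum_{v\in O}(r_c-r_{cv})\ge r_c. \tag{2}
$$

Indeed, if $r_{cv}=0$ for some $v\in O$, then that term alone equals $r_c$. Otherwise each term equals $f_c(v\mid S)/\tau$, and (1) applies.

Each summand of $\Phi_{\tau,R}(S)$ is at most $K$, so $r_c\le\frac{K}{K+1}R<R'$. We may therefore define the nonnegative numbers

$$
a_c=\frac{r_c}{R-r_c},\qquad b_c=\frac{r_c}{R'-r_c},\qquad b_{cv}=\frac{r_{cv}}{R'-r_{cv}},\qquad D=\max_{v}\sum_{c}(b_c-b_{cv}).
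$$

Moving the barrier raises the potential by $\sum_c(b_c-a_c)$, and adding the best element then lowers it by $D$. It suffices to show that $D\ge\sum_c(b_c-a_c)$.

Since $R-R'=R'/N$,

$$
b_c-a_c=a_c\,\frac{R-R'}{R'-r_c}=\frac{a_c(1+b_c)}{N}. \tag{3}
$$

The differences $b_c-b_{cv}$ are nonnegative, so each of them is at most $D$. Hence

$$
b_c-b_{cv}=\frac{r_c-r_{cv}}{R'-r_c}\,(1+b_{cv})\;\ge\;\frac{r_c-r_{cv}}{R-r_c}\,(1+b_c-D)_+ .
$$

Summing over $v\in O$ and using (2) and then (3), we get

$$
\sum_{v\in O}(b_c-b_{cv})\;\ge\; a_c(1+b_c-D)\;=\;N(b_c-a_c)-a_cD .
$$

Now sum over $c$. As $|O|\le B$ and $\sum_ca_c\le K$,

$$
BD\;\ge\; N\sum_c(b_c-a_c)-KD .
$$

Because $N=B+K$, this is the required inequality. ∎

The lemma makes no assumption on the size of marginal gains. Their whole effect is the term $KD$, which slows the barrier from rate about $1/B$ to rate about $1/(B+K)$.

It remains to choose $\tau$. Lowering the target cannot increase any deficit, so it cannot increase the potential. We can thus start with an overestimate of $\mathrm{OPT}$ and lower it whenever we are stuck, keeping the elements chosen so far.

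> **Algorithm 1: Greedy with a Moving Barrier**
>
> **Input:** functions $f_c$ for $c\in C$, and a budget $B>k$
>
> 1. Let $\mu=\min_c\max_v f_c(\{v\})$. If $\mu=0$, return $\emptyset$.
> 2. Set $S\gets\emptyset$ and $\tau\gets B\mu$. Let $R_i=(1+\sigma)\big(\frac N{N+1}\big)^i$ for $0\le i\le B$.
> 3. For $i=1,\dots,B$:
>    - While $\min_v\Phi_{\tau,R_i}(S+v)>K$, set $\tau\gets(1-\sigma)\tau$.
>    - Add to $S$ an element $v$ that minimizes $\Phi_{\tau,R_i}(S+v)$.
> 4. Return $S$.

### 4.1 Analysis

**Theorem 4.2.** *Algorithm 1 returns a set $S$ with $|S|\le B$ and*

$$
\min_{c\in C}f_c(S)\ge\Big(1-\frac1e-\sqrt{\frac{2k}{B}}\Big)\mathrm{OPT}.
$$

*In particular, it is a $(1-\frac1e-\epsilon)$-approximation whenever $0<\epsilon\le1$ and $B\ge2k/\epsilon^2$.*

*Proof.* We have $\mathrm{OPT}\le B\mu$, because $f_c(O)\le\sum_{v\in O}f_c(\{v\})$ for every $c$. So we may assume $\mu>0$, and initially $\tau\ge\mathrm{OPT}$.

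Iteration $i$ starts with $\Phi_{\tau,R_{i-1}}(S)\le K$. For $i=1$ this holds because deficits are at most $1$, so the potential is at most $k/\sigma=K$. For $i>1$ it is ensured by the previous iteration. The bound persists when $\tau$ is lowered. By Lemma 4.1, the while loop therefore lowers $\tau$ only when $\tau>\mathrm{OPT}$. The $k\le B$ best singletons, one per color, form a feasible set, so $\mathrm{OPT}\ge\mu>0$. Hence the loop terminates, and $\tau\ge(1-\sigma)\mathrm{OPT}$ throughout.

The final potential is finite, so $f_c(S)\ge(1-R_B)\tau$ for every $c$. Since $1\le k=\sigma^2B$, we have $N+1\le(1+\sigma+\sigma^2)B\le B/(1-\sigma)$, and so

$$
R_B\le(1+\sigma)\,e^{-B/(N+1)}\le(1+\sigma)\,e^{\sigma-1}\le\frac{1+\sigma}{e\,(1-\sigma)} .
$$

Using also $f_c\ge0$, we conclude that

$$
f_c(S)\;\ge\;(1-R_B)_+(1-\sigma)\,\mathrm{OPT}\;\ge\;\Big(1-\frac1e-\Big(1+\frac1e\Big)\sigma\Big)\mathrm{OPT}.
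$$

Finally, $1+\frac1e<\sqrt2$. ∎

### 4.2 Running Time

**Theorem 4.3.** *Algorithm 1 uses $O(nkB)$ function evaluations and $O(nkB)$ time.*

*Proof.* Each iteration evaluates the $nk$ values $f_c(S+v)$ once. Given these values, a test of the while condition takes $O(nk)$ time. The target starts at $B\mu$ and is lowered only while it exceeds $\mathrm{OPT}\ge\mu$. Over the whole run it is therefore lowered at most $1+\sigma^{-1}\log B\le1+\sqrt B\log B=O(B)$ times, so there are $O(B)$ tests. ∎

**Comparison with prior work.** For $k\ge2$ and $\epsilon\le1$, the condition $B\ge108\,k\log k/\epsilon^3$ implies $B\ge2k/\epsilon^2$. Theorems 4.2 and 4.3 thus contain the result of [9] stated in the introduction. For $\epsilon>1$ there is nothing to prove. For $k=1$ the ordinary greedy algorithm suffices: by (1), its final gap to $\mathrm{OPT}$ is at most $(1-\frac1B)^B\,\mathrm{OPT}\le\mathrm{OPT}/e$.

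| | Spaeh and Miyauchi [9] | Algorithm 1 |
|---|---|---|
| Budget | $B\ge108\,k\log k/\epsilon^3$ | $B\ge2k/\epsilon^2$ |
| Failure probability | $\delta$ | $0$ |
| Evaluations | $O(nkB\log\frac1\delta)$ | $O(nkB)$ |
| Time | $O(nkB^3\epsilon^{-2}\log k\log\frac1\delta)$ | $O(nkB)$ |
| Outside results used | martingale inequality, concavity of the multilinear extension, swap rounding, minimax theorem, regret bound | none |

## 5 A Direct Analysis of LP Greedy

The proof of the main result is complete. We now turn to the randomized algorithm of [9] itself, including its guarantee for small marginal gains, which does not require $B>k$.

*LP Greedy* starts from a set $T$ and performs $b$ rounds. With current set $S$, it finds a probability distribution $x$ on $V$ that maximizes

$$
\min_{c}\Big(f_c(S)+b\sum_{v}x_vf_c(v\mid S)\Big), \tag{4}
$$

and adds an element drawn from $x$. The best of $\lceil\log(2/\delta)\rceil$ independent runs is returned. The *pre-processing* builds $T$ from $\emptyset$ by taking $B'=\lceil36\log k/\epsilon^2\rceil$ ordinary greedy steps for each color in turn. In [9], colors with $f_c(T)\ge\mathrm{OPT}$ are then discarded. The proof below works whether or not this is done.

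**Theorem 5.1** (Theorems 4.2 and 4.8 of [9])**.** *In each of the following cases, LP Greedy returns a $(1-\frac1e-\epsilon)$-approximation with probability at least $1-\delta$.*

*(a) $T=\emptyset$, $b=B$, and $\mathrm{OPT}\ge4M\log(2k)/\epsilon^2$, where $M=\max_{c,v}f_c(v\mid\emptyset)$.*

*(b) $T$ is the output of the pre-processing, $b=B-|T|$, and $B\ge108\,k\log k/\epsilon^3$.*

*Proof.* We may assume $\epsilon<\frac23$ and $\mathrm{OPT}>0$. We may also assume $k\ge2$, since for $k=1$ the algorithm is ordinary greedy. It suffices to show that one run fails with probability at most $\frac14$.

Let $\tau=\frac bB\mathrm{OPT}$. By (1), a distribution with mass at least $\frac1B$ on each element of $O$ gives each color the value at least $f_c(S)+\frac bB(\mathrm{OPT}-f_c(S))\ge\tau$ in (4). So the optimum of (4) is always at least $\tau$.

Fix a color $c$ and a number $m>0$ with $f_c(v\mid T)\le m$ for all $v$. Let $S_i$ be the set after $i$ rounds, and let $g_i=\tau-f_c(S_i)$. The gain $X_i=g_{i-1}-g_i$ lies in $[0,m]$, and its mean given the past is at least $g_{i-1}/b$.

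Let $0<\eta\le1$ and $\theta=1-\eta/2$. For $0\le z\le\eta$ we have $e^{-z}\le1-z+z^2/2\le1-\theta z$. Thus, for every $0\le\lambda\le\eta/m$,

$$
\mathbb E\big[e^{\lambda g_i}\mid\text{past}\big]\le e^{\lambda g_{i-1}}\Big(1-\frac{\theta\lambda g_{i-1}}b\Big)\le e^{(1-\theta/b)\lambda g_{i-1}}. \tag{5}
$$

Apply this for $i=b,\dots,1$, starting from $\lambda=\eta/m$ and multiplying $\lambda$ by $1-\theta/b$ each time. Since $g_0\le\tau$ and $(1-\theta/b)^b\le e^{-\theta}\le\frac1e+\frac\eta2$, we get $\mathbb E[e^{\eta g_b/m}]\le\exp\big(\frac\eta m(\frac1e+\frac\eta2)\tau\big)$. Markov's inequality gives

$$
\Pr\Big[f_c(S_b)\le\Big(1-\frac1e-\eta\Big)\tau\Big]\le\exp\Big(-\frac{\eta^2\tau}{2m}\Big). \tag{6}
$$

In case (a), take $\eta=\epsilon$ and $m=\epsilon^2\mathrm{OPT}/(4\log(2k))\ge M$. The right side of (6) is $(2k)^{-2}$, and a union bound over the colors finishes this case.

In case (b), $|T|\le kB'\le\epsilon B/3+k\le\epsilon B/2$, so $\tau\ge(1-\frac\epsilon2)\mathrm{OPT}\ge\frac23\mathrm{OPT}$. Only colors with $f_c(T)<\mathrm{OPT}$ can fail. For such a color, $f_c(v\mid T)$ is at most each of the $B'$ greedy gains made for $c$, and these sum to at most $f_c(T)$. So we can take $m=\mathrm{OPT}/B'$ and $\eta=\epsilon/2$. The right side of (6) is then at most $\exp(-\epsilon^2B'/12)\le k^{-3}$. With probability at least $1-k^{-2}\ge\frac34$, every color reaches $(1-\frac1e-\frac\epsilon2)(1-\frac\epsilon2)\mathrm{OPT}\ge(1-\frac1e-\epsilon)\mathrm{OPT}$. ∎

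This proof compares each round directly with $O$. It therefore avoids Lemma 4.7 of [9], which uses swap rounding to construct a good solution of size $b$. It also fills a gap in the proof of Lemma 4.6 of [9]. The inequality of Kuszmaul and Qi [6] used there needs a lower bound on the sum of conditional means in every run, whereas that proof bounds only the expectation of the sum. Inequality (6) implies the lemma as stated.

**Removing the LP in case (a).** Young's method of oblivious rounding [12] gives a deterministic $O(nkB)$-time algorithm in this case too. Assume $M>0$, since otherwise all functions are constant. Let $\theta=1-\epsilon/2$ and $\lambda_i=\frac\epsilon M(1-\theta/B)^{B-i}$. In round $i$, add the element $v$ that minimizes $\sum_ce^{-\lambda_if_c(S+v)}$. A minimum is at most a mean, so (5) shows that $\sum_ce^{\lambda_i(\mathrm{OPT}-f_c(S_i))}$ does not increase with $i$. Hence every color satisfies

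$$
\mathrm{OPT}-f_c(S_B)\le e^{-\theta}\,\mathrm{OPT}+\frac M\epsilon\log k\le\Big(\frac1e+\epsilon\Big)\mathrm{OPT}.
$$

## 6 Conclusion

The classical greedy argument extends to many objectives once the deficit of a single function is replaced by a barrier above all deficits. This gives a short deterministic proof of the $(1-\frac1e-\epsilon)$ guarantee, and the ratio tends to $1-\frac1e$ whenever $k=o(B)$. We do not know whether a loss of order $\sqrt{k/B}$ is necessary for polynomial-time algorithms.
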